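\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\head}[1]{\medskip\noindent\textsl{\textbf{#1}}}

\title{Twistedness from Five Vertices, Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotation system of $K_n$ is \emph{generalized twisted} if it comes from a simple drawing in which every edge winds monotonically around a common point and crosses a common ray. Aichholzer, Garc\'ia, Tejel, Vogtenhuber, and Weinberger showed that for $n\ge7$ this can be tested on the subsystems with five vertices. Their proof combines a computer enumeration for $n\le11$ with a topological induction for larger $n$.

We give a short combinatorial proof that needs no computer. We first find a cyclic order of the vertices in which no two crossing edges alternate. For seven vertices it comes from a dimension count, and for more vertices from gluing. We then use this order to construct the drawing, with straight segments on a cylinder.
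\end{abstract}

\section{Introduction}

In a \emph{simple drawing} of $K_n$, the edges are Jordan arcs that contain no vertex in their interior, and two edges meet at most once, either at a common endpoint or in a proper crossing. Such a drawing is \emph{generalized twisted} if, after a homeomorphism of the plane, there is a point $O$ such that each ray from $O$ meets each edge at most once and some ray from $O$ crosses all edges. This class extends the twisted drawings~\cite{Har,PST}. It was introduced to find large plane subdrawings~\cite{ways}, and has since been studied for its empty triangles~\cite{triangles} and with SAT solvers~\cite{BS}.

An \emph{abstract rotation system} of $K_n$ specifies for each vertex $v$ a cyclic order of the other vertices, the \emph{rotation} of $v$. It is \emph{generalized twisted} if some generalized twisted drawing has its edges in these orders around the vertices. We reprove the main result of Aichholzer, Garc\'ia, Tejel, Vogtenhuber, and Weinberger~\cite{main}.

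\begin{theorem}[\cite{main}]\label{thm:main}
For $n\ge7$, an abstract rotation system of $K_n$ is generalized twisted if and only if all its subrotation systems on five vertices are.
\end{theorem}

The statement fails for $n=6$~\cite{ways,main}. The proof in~\cite{main}, the only one we know of, treats $7\le n\le11$ by computer. For $n\ge12$ it realizes the system by a simple drawing, using~\cite{Kyncl} and the enumeration in~\cite{small}. It then tracks cells of subdrawings inside empty triangles, using~\cite{triangles}, until the characterization by antipodal cells from~\cite{ways} applies.

We need none of these tools. The one result we quote about drawings is that, up to relabeling and reversing all rotations, $K_5$ has a single generalized twisted rotation system~\cite{ways}. This is the system $T_5$ of the twisted drawing:
\[
1\colon(5,4,3,2)\qquad 2\colon(5,4,3,1)\qquad 3\colon(5,4,1,2)\qquad 4\colon(5,1,2,3)\qquad 5\colon(1,2,3,4).
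\]
Call a rotation system \emph{locally twisted} if every five vertices induce $T_5$ in this sense. Such a system specifies which edges cross (Section~\ref{sec:pre}). A cyclic order of its vertices is \emph{admissible} if the endpoints of two crossing edges never alternate in it.

\begin{theorem}\label{thm:order}
Every locally twisted rotation system on $n\ge7$ vertices has an admissible order.
\end{theorem}

\begin{theorem}\label{thm:draw}
Every locally twisted rotation system on $n\ge7$ vertices that has an admissible order is generalized twisted.
\end{theorem}

Together these give the ``if'' part of Theorem~\ref{thm:main}. The ``only if'' part holds because deleting vertices keeps a drawing generalized twisted.

Several ideas come from earlier work. That the order of the vertices around $O$ is admissible was shown in~\cite{ways}. Maximum crossing edges, their uniqueness, and pairs of vertices with opposite rotations all appear in~\cite{main}, whose induction also deletes single vertices. Signs on triangles are used as in~\cite{BFSSS}, and we compare two rotations much as in~\cite{CF}. Our links between triangles are modeled on Gallai's forcing relation~\cite{Gallai}, and the recursive splitting in Section~\ref{sec:draw} is that of separable permutations~\cite{BBL}.

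\head{Outline.} Section~\ref{sec:pre} collects what we need about $T_5$. We prove Theorem~\ref{thm:order} in Section~\ref{sec:order} and Theorem~\ref{thm:draw} in Section~\ref{sec:draw}. Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

Fix a locally twisted rotation system on a set $V$ of $n\ge7$ vertices. We write $S+x$ and $S-x$ for adding and removing a vertex. No drawing is assumed to exist.

\head{Crossings.} Every 4-set $Q$ has a unique cyclic order $\gamma(Q)$ such that deleting any $v\in Q$ from it leaves the rotation of $v$ on $Q$. Indeed, in $T_5$ this is $(a,b,d,c)$ for $a<b<c<d$. We say that $ab$ \emph{crosses} $cd$, and write $ab\times cd$, if these edges alternate in $\gamma(\{a,b,c,d\})$. So each 4-set contains exactly one crossing. The crossings of $T_5$ are
\begin{equation}\label{eq:list}
15\times23,\qquad 15\times24,\qquad 15\times34,\qquad 14\times23,\qquad 25\times34.
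\end{equation}
The \emph{center} of a 5-set is the vertex that plays the role of $3$.

Given an edge $uw$, let $<_u$ be the linear order on $V-u-w$ obtained by reading the rotation of $u$ from $w$ on. Define $<_w$ symmetrically. The definition of $\gamma$ gives
\begin{equation}\label{eq:inv}
uw\times ab\iff {<_u}\text{ and }{<_w}\text{ order $a,b$ oppositely}.
\end{equation}

\begin{observation}\label{obs}
The following hold for distinct vertices.
\begin{enumerate}
\item[(a)] The crossing edges of a 4-set $Q$ alternate in the rotation of $z\notin Q$ if and only if $z$ is the center of $Q+z$. In that case the rotation of $z$ on $Q$ is $\gamma(Q)$.
\item[(b)] If $a,b,c,d$ appear in this order around $v$, then exactly one of $ac$ and $bd$ crosses an edge from $v$ to one of these four vertices.
\item[(c)] Let $uw$ cross $ab$, $ac$, and $bc$, where $a<_ub<_uc$. Then $b$ is the center. Moreover, either $ua\times bc$ and $wc\times ab$, or $uc\times ab$ and $wa\times bc$.
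\item[(d)] Let $uw$ cross $ab$ and $ac$ but not $bc$. Then $a$ is the first or last of $a,b,c$ in $<_u$, and if $b$ is the middle one, then $ub\times wc$. Moreover, either $ab$ crosses $uc$ and $wc$, or $ac$ crosses $ub$ and $wb$.
\item[(e)] If $uw$ crosses $ab$ and $ac$, and $ua\times bc$, then $uw\times bc$.
\end{enumerate}
\end{observation}

\begin{proof}
The statements are unaffected by reversing all rotations, and $i\mapsto6-i$ is an automorphism of $T_5$. So (a) and (b) can be read from~\eqref{eq:list} and the rotations of $1,2,3$. For (c) the edge $uw$ is $15$, and for (d) we may take it to be $23$. If (e) failed, (d) would give a second crossing in $\{u,a,b,c\}$.
\end{proof}

Below, (a)--(e) always refer to this observation.

\head{Maximum crossing edges.} Let $S\subseteq V$ with $|S|\ge5$. An edge in $S$ is \emph{maximum crossing in $S$} if it crosses all edges in $S$ that are disjoint from it. By~\eqref{eq:list}, every 5-set has exactly one such edge. Any two edges lie in a common 5-set, so $S$ has at most one.

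\begin{lemma}\label{lem:segment}
Let $uw$ be maximum crossing in $K+u+w$, and let $z$ be a further vertex. Let $P$ be the set of $k\in K$ such that $uw$ does not cross $zk$. Then $P$ is an initial or final segment of $(K,<_u)$. Moreover, $z$ precedes all of $P$ in both $<_u$ and $<_w$, or follows all of $P$ in both.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv}, the two orders are opposite on $K$, and $k\in P$ means that $z$ precedes $k$ in both or follows $k$ in both. This gives the second claim and shows that $P$ is an interval. Suppose that $k<_up<_uk'$ with $p\in P$ and $k,k'\in K\setminus P$. Applying (d) to $\{k,p,z\}$ and to $\{k',p,z\}$ gives both $up\times wz$ and $uz\times wp$, which is impossible.
\end{proof}

\head{Admissible orders.} Describe a cyclic order by the sign $\chi(abc)=\pm1$ that tells whether $a,b,c$ appear in this order. The order is admissible exactly if
\begin{equation}\label{eq:sign}
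\chi(abc)=\chi(abd)\quad\text{whenever } ab\times cd .
\end{equation}
Conversely, every alternating function $\chi$ with values $\pm1$ that satisfies~\eqref{eq:sign} is an admissible order. Indeed, on a 4-set the equations for the two crossing edges leave four sign patterns, those of its four admissible orders. A function that is a cyclic order on every 4-set is a cyclic order, since the axioms involve only four elements.

We call the triangles $abc$ and $abd$ \emph{linked} if $ab\times cd$. A triangle in $S$ is \emph{regular in $S$} if it does not contain a maximum crossing edge of $S$. It is then regular in all supersets of $S$.

\begin{lemma}\label{lem:link}
If $|S|\ge5$, then any two regular triangles of $S$ are joined by a chain of links in $S$.
\end{lemma}

\begin{proof}
In $T_5$ the regular triangles form the chain $124,134,345,234,123,235,245$. Let $|S|\ge6$. By induction, the regular triangles of $S-x$ lie in a single class $C_x$ of the equivalence relation generated by links in $S$.

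Every regular triangle $T$ of $S$ lies in some $C_x$. Otherwise every 5-set $T+y+z$ has its maximum crossing edge in $T$. This is the only edge of $T$ that is crossed in $T+y$, and also the only one crossed in $T+z$. So it is the same edge for all $y,z$, and hence it is maximum crossing in $S$, a contradiction.

It remains to show that all $C_x$ are equal. For $|S|\ge7$, a regular triangle of $S-x-y$ shows that $C_x=C_y$. For $|S|=6$, let $e_x$ be the maximum crossing edge of $S-x$. If $y\in e_x$, then all triangles of $S-x-y$ are regular in $S-x$ and some are regular in $S-y$, so $C_x=C_y$. Hence, if the classes are not all equal, $S$ splits into triples $X,Y$ with $e_x=X-x$ for all $x\in X$. By~\eqref{eq:inv}, the three vertices of $X$ then have pairwise opposite rotations on $Y$, which is impossible.
\end{proof}

We say that $a$ \emph{wins} the triple $\{a,b,c\}$ at $v$ if $va\times bc$. Every triple in $V-v$ has exactly one winner at $v$.

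\begin{lemma}\label{lem:cut}
Let $y_1,\dots,y_{n-1}$ be the rotation of $v$, read from some starting vertex. If $y_j$ never wins $\{y_i,y_j,y_k\}$ at $v$ for $i<j<k$, then $(v,y_1,\dots,y_{n-1})$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis covers the 4-sets that contain $v$. If the crossing edges of another 4-set $Q$ alternate, then $v$ is the center of $Q+v$ by (a). But $15$ crosses both $32$ and $34$ in $T_5$, and wherever we start reading $(5,4,1,2)$, one of $2,4$ lies between $1$ and $5$. This contradicts the hypothesis.
\end{proof}

\section{Admissible orders via gluing}\label{sec:order}

We derive Theorem~\ref{thm:order} from the following two lemmas, which are proved in Sections~\ref{ssec:almost} and~\ref{ssec:seven}.

\begin{lemma}\label{lem:almost}
If some set $V-x$ has a maximum crossing edge, then $V$ has an admissible order.
\end{lemma}

\begin{lemma}\label{lem:seven}
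If $n=7$ and no set $V-x$ has a maximum crossing edge, then $V$ has an admissible order.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By the two lemmas, we may assume that $n\ge8$ and that no $V-x$ has a maximum crossing edge. By induction, each $V-x$ has an admissible order $\chi_x$.

By~\eqref{eq:sign} and Lemma~\ref{lem:link}, there are signs $\epsilon_{xy}$ with $\chi_x=\epsilon_{xy}\chi_y$ on the regular triangles of $V-x-y$. A regular triangle of $V-x-y-z$ shows that $\epsilon_{xy}\epsilon_{yz}\epsilon_{zx}=1$. So after reversing some of the orders, all $\epsilon_{xy}$ equal $1$.

Now let $T$ be a triangle that contains the maximum crossing edge $e$ of $V-x-y$. Since $e$ is not maximum crossing in $V-x$, it fails to cross some edge $yy'$ of $V-x$ that is disjoint from it. Likewise, it fails to cross such an edge $xx'$ of $V-y$. As $n\ge8$, there is a vertex $z\notin T\cup\{x,x',y,y'\}$. Then $e$ is maximum crossing in neither $V-x-z$ nor $V-y-z$. No other edge of $T$ is, since it would be a second such edge in $V-x-y-z$. So $T$ is regular in both sets, and $\chi_x(T)=\chi_z(T)=\chi_y(T)$.

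Thus the $\chi_x$ are restrictions of one function. It satisfies~\eqref{eq:sign}, as every 4-set lies in some $V-x$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:almost}}\label{ssec:almost}

Let $uw$ be maximum crossing in $V-x$. Name the vertices of $K=V\setminus\{u,w,x\}$ as $1,\dots,m$ in the order $<_u$, so $m\ge4$. Let $P$ be the set from Lemma~\ref{lem:segment} for $z=x$.

Suppose first that $P=\emptyset$ or $P=K$. Then $u$ and $w$ have opposite rotations on $K+x$. So there is a cyclic order $C$ of $V$ such that $C-u$ is the rotation of $u$ and $C-w$ is the reversed rotation of $w$. On no 4-set $Q$ is $C$ the reverse of $\gamma(Q)$: use the definition of $\gamma$ if $u\in Q$, and (a) otherwise. The same argument at $w$ shows that $C$ never induces $\gamma(Q)$. Hence $C$ is admissible.

Otherwise, exchanging $u$ and $w$ if necessary, $P=\{1,\dots,j\}$ with $1\le j<m$. We may assume that $x$ precedes $P$ in both orders; if not, exchange $u$ and $w$ and reverse all rotations. The two rotations are then
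\[
u\colon(w,x,1,\dots,m),\qquad w\colon(u,m,\dots,j+1,x,j,\dots,1).
\]
Let $p,p'$ range over $P$, and $a,a'$ over $K\setminus P$. By (d), we have $up\times wx$, and each pair $(p,a)$ has exactly one of two types:
\[
\text{type I: $xa$ crosses $up$ and $wp$;}\qquad\text{type II: $pa$ crosses $ux$ and $wx$.}
\]
Let $p<p'$. The edge $wx$ crosses $up$ and $up'$, and $wu\times pp'$. So (e), and then (c) for the edge $wx$, give
\begin{equation}\label{eq:pp}
wx\times pp'\qquad\text{and}\qquad up\times xp'.
\end{equation}
Applying (b) to $x,p,p',a$ around $u$ shows that $(p,a)$ has type I. So only the pairs $(j,a)$ can have type II. These pairs all have the same type. Indeed, if $(j,a)$ has type II and $(j,a')$ has type I, then $ja$ and $xa'$ alternate around $u$ (if $a'<a$) or around $w$ (if $a<a'$), contradicting (b).

\head{Case 1: All pairs have type I.} Read the rotation of $w$ as $m,\dots,j+1,x,j,\dots,1,u$. At $w$, the triples $\{x,p,u\}$ and $\{x,p',p\}$ are won by $x$, and $\{a,x,p\}$ is won by $p$. All other triples that contain $u$ are won by $u$, and (c) applies to the rest. So no triple is won by its middle vertex, and Lemma~\ref{lem:cut} applies.

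\head{Case 2: The pairs $(j,a)$ have type II, and $j=1$.} Read the rotation of $u$ as $w,x,1,\dots,m$. At $u$, the triple $\{w,x,1\}$ is won by $1$, and $\{x,1,a\}$ is won by $x$. All other triples that contain $w$ are won by $w$, and (c) applies to the rest. Again Lemma~\ref{lem:cut} applies.

\head{Case 3: The pairs $(j,a)$ have type II, and $j\ge2$.} We show that this cannot happen. The edge $u1$ crosses $xj$ by~\eqref{eq:pp}, and it crosses $xm$ by type I. Also $ux\times jm$, so (e) gives $u1\times jm$.

For $1<k<k'<m$, apply (b) to $1,k,k',m$ around $u$. Together with (c), it shows that $u1\times km$ if and only if $u1\times k'm$. As $m\ge4$, there is $k\in K\setminus\{1,j,m\}$. We get $u1\times km$, and so $wm\times1k$ by (c).

If $k>j$, then $m,k,x,1$ appear in this order around $w$. Both $mx\times w1$ and $k1\times wm$ hold, contradicting (b). If $k<j$, the order is $m,x,k,1$, and the crossings at $w$ on these vertices are
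\[
wm\times1k,\qquad wx\times1k,\qquad w1\times xm,\qquad wk\times xm .
\]
Neither $mk$ nor $x1$ occurs, again contradicting (b). \qed

\subsection{Proof of Lemma~\ref{lem:seven}}\label{ssec:seven}

Regard each $\gamma(Q)$ as a directed 4-cycle in the rational cycle space of $K_7$. This space has dimension $21-6=15$, and there are $35$ such cycles. We find $21$ independent linear relations among them, one for each 5-set.

Let $F$ be a 5-set with maximum crossing edge $uw$ and further vertices $a<_ub<_uc$. Call $Q=F-b$ the \emph{outer} 4-set of $F$, and $Q_1=F-c$ and $Q_2=F-a$ its \emph{inner} 4-sets. Their cycles are $(u,c,w,a)$, $(u,b,w,a)$, and $(u,c,w,b)$, so
\begin{equation}\label{eq:rel}
\gamma(Q)=\gamma(Q_1)+\gamma(Q_2).
\end{equation}
Say that $z$ is \emph{inside} a 4-set $Q'$ if it is the center of $Q'+z$, and let $i(Q')$ count these vertices. For $z\notin F$, the vertices $u,w$ cut the rotation of $z$ into two arcs. By (a), the sequence $a,b,c$ can pass from the arc after $w$ to the arc after $u$, but never back. Hence $z$ is inside $Q$ if and only if it is inside $Q_1$ or $Q_2$, and it is not inside both. Counting also the center $b$, we get
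\begin{equation}\label{eq:inside}
i(Q)=1+i(Q_1)+i(Q_2).
\end{equation}

Suppose that the relations~\eqref{eq:rel} are dependent. Then there is a nonempty family $\mathcal F$ of 5-sets such that each 4-set occurring in their relations occurs in at least two. Among the outer 4-sets of members of $\mathcal F$, choose $Q$ with $i(Q)$ largest. By~\eqref{eq:inside}, $Q$ is not an inner 4-set of any member. So it is the outer 4-set of two members $Q+x$ and $Q+y$. Let $t$ be the seventh vertex, and write $Q=\{a,b,c,d\}$, where $ab$ is maximum crossing in $Q+x$. By (c), $x$ lies between $c$ and $d$ in the order $<_a$ of the edge $ab$.

If $ab$ were also maximum crossing in $Q+y$ or $Q+t$, Lemma~\ref{lem:segment} would make it maximum crossing in a 6-set. So $cd$ is maximum crossing in $Q+y$ and, by the same argument, neither $ab$ nor $cd$ is maximum crossing in $Q+t$. In particular, $t$ is not inside $Q$, and $i(Q)=2$.

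By~\eqref{eq:list}, one of $ab,cd$ crosses no further edge in $Q+t$. By symmetry, let it be $ab$. It also crosses no further edge in $Q+y$, where it plays the role of $24$. So for $z\in\{y,t\}$, the edge $ab$ crosses neither $zc$ nor $zd$. By Lemma~\ref{lem:segment}, it does not cross $zx$ either.

The inner 4-set $\{a,b,c,x\}$ of $Q+x$ occurs in the relation of another 5-set $\{a,b,c,x,z\}$, where $z\in\{y,t\}$. The maximum crossing edge of this set is $ab$ or $cx$. As $ab$ crosses only $cx$ there, $cx$ plays the role of $15$ and $ab$ that of $24$. So $z$ is the center, and it is inside $\{a,b,c,x\}$. In the same way, some vertex is inside $\{a,b,d,x\}$. Now~\eqref{eq:inside} gives $i(Q)\ge3$, a contradiction.

Hence the cycles $\gamma(Q)$ span a space of dimension at most $35-21=14$, and a nonzero linear functional $\chi$ on the cycle space vanishes on all of them. Write $\chi(abc)$ for its value on the directed triangle $(a,b,c)$. If $ab\times cd$, then $\gamma(\{a,b,c,d\})$ is, up to sign, the difference of the triangles $(a,b,c)$ and $(a,b,d)$. So $\chi$ satisfies~\eqref{eq:sign}. As $V$ has no maximum crossing edge, $|\chi|$ is constant on triangles by Lemma~\ref{lem:link}. Triangles span the cycle space, so this constant is not zero. After scaling, $\chi$ is an admissible order. \qed

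\section{Drawings via admissible orders}\label{sec:draw}

In this section we prove Theorem~\ref{thm:draw}. Place the vertices on a convex polygon in an admissible order. The \emph{diagonals} are the edges between nonconsecutive vertices. We first encode all rotations by directing the diagonals.

\begin{lemma}\label{lem:arrows}
The diagonals can be directed so that the following hold.
\begin{enumerate}
\item[(i)] The rotation of $v$ lists its out-neighbors in polygon order, starting from $v$, and then its in-neighbors in the reverse order. The two vertices next to $v$ may be counted as either kind.
\item[(ii)] If $p\to q\to r\to s$, where $pq$ and $rs$ alternate, then $p\to t\to s$ for every vertex $t$ that $qr$ separates from $p$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\{v,a,b,c\}$, in this order on the polygon. By admissibility, $\gamma(Q)$ arises from $(v,a,b,c)$ by exchanging two cyclically consecutive vertices. Just these two have rotations on $Q$ that agree with the polygon. So exactly one of $v,b$ agrees, and we direct $vb$ away from it.

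To see that this does not depend on $a$ and $c$, we may change one of them at a time, so it suffices to look at $T_5$. Its seven regular triangles are joined by links, and so are the other three. Hence it has at most four admissible orders. These are the following two, listed with the resulting directions, and their reversals:
\begin{align*}
(1,2,3,4,5)&\colon\quad 5\to3,\quad 5\to2,\quad 4\to2,\quad 4\to1,\quad 3\to1;\\
(5,2,3,4,1)&\colon\quad 5\to3,\quad 5\to4,\quad 4\to2,\quad 2\to1,\quad 3\to1.
\end{align*}
Reversing the order, or all rotations, reverses all directions. So the directions are well defined.

Thus $a,b,c$ appear in this order around $v$ if and only if $v\to b$. The list in (i) obeys the same rule, which proves (i). For (ii), note that $pq,qr,rs,st,tp$ are the diagonals of a pentagon, and that neither pentagon above has a directed path with four edges.
\end{proof}

\begin{lemma}\label{lem:acyclic}
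The diagonals contain no directed cycle.
\end{lemma}

\begin{proof}
Take a shortest directed cycle. All its chords are polygon edges. So its length is at most five, and length five would force $n=5$. Suppose it is $a\to b\to c\to d\to a$. The polygon edges $ac$ and $bd$ do not alternate, so we may assume that $ab$ and $cd$ do. Lemma~\ref{lem:arrows}(ii) gives a vertex $t$ with $a\to t\to d$, and thus a shorter cycle.

So there is a triangle $a\to b\to c\to a$. It cuts the other vertices into nonempty arcs $A,B,C$ opposite to $a,b,c$. Suppose that $x\to a$ for some $x\in A$. Three applications of Lemma~\ref{lem:arrows}(ii) give, for all $z\in C$, $y\in B$, and $x'\in A$,
\begin{equation}\label{eq:tri}
x\to z\to c,\qquad z\to y\to b,\qquad y\to x'\to a .
\end{equation}
In particular, in \emph{every} directed triangle, the diagonals between a corner and its opposite arc all point the same way.

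As $n\ge7$, we may assume that $|A|\ge2$. Lemma~\ref{lem:arrows}(ii) is unaffected by reversing all directions, so we may also assume that $A$ points to $a$. Choose $x,x'\in A$ with $b,x,x',c$ in this order along the arc, and choose $y\in B$ and $z\in C$. By~\eqref{eq:tri}, $x\to z\to y\to x$ is a directed triangle, and $x'\to z\to c$. But $x'$ and $c$ both lie in the arc of this triangle opposite to $z$, a contradiction.
\end{proof}

By Lemma~\ref{lem:acyclic}, some vertex has no incoming diagonal. Number the vertices $0,\dots,n-1$ along the polygon, starting there. We also direct the polygon edge from $0$ to $n-1$, so that all pairs of nonconsecutive numbers are directed.

\begin{lemma}\label{lem:split}
Every interval $[i,j]$ with $i<j$ splits into two intervals $[i,k]$ and $[k+1,j]$ such that all directed edges between them point the same way.
\end{lemma}

\begin{proof}
If $i=0$ or $j=i+1$, take $k=i$. Otherwise $ij$ is a diagonal. Let $0<a<b<c<d$. If $a\to c$ and $b\to d$, then $a\to d$, since otherwise Lemma~\ref{lem:arrows}(ii) for $b\to d\to a\to c$ gives $b\to0$. In the same way, $c\to a$ and $d\to b$ imply $d\to a$.

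Call $[a,c]\subseteq[i,j]$ \emph{contrary} if $ac$ is directed oppositely to $ij$. By the above, two maximal contrary intervals share at most an endpoint. If they covered every pair $\{k,k+1\}$ in $[i,j]$, their diagonals would form a directed cycle with $ij$. So some pair $\{k,k+1\}$ is not covered, and this $k$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:draw}]
We draw on the cylinder $(\mathbb R/n\mathbb Z)\times\mathbb R$. The vertex $v$ is placed at $(v,h(v))$. For $a<b$, the edge $ab$ is the straight segment from $(b,h(b))$ to $(a+n,h(a))$. By induction on $|I|$, we choose heights $h$ on each interval $I$ so that the drawing on $I$ is simple and, for all $a<b<c$ in $I$:
\begin{itemize}
\item[($*$)] The slope of $ac$ is larger than those of $ab$ and $bc$ if $a\to c$, and smaller if $c\to a$.
\end{itemize}

A single vertex needs no argument. Otherwise, split $I$ after $k$ by Lemma~\ref{lem:split} and draw both parts. Raise the part containing the tails of the directed edges between them by a large amount $M$; if there are no such edges, raise either part. The two drawings now lie in disjoint horizontal bands. Call the edges between them \emph{new}.

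All new edges are segments in the strip $[k+1,k+n]\times\mathbb R$, which has width less than $n$. So two of them meet at most once. For large $M$, a new edge is steeper than all old edges, and it meets each band in a piece of width less than $1$ that contains its endpoint. Hence it passes through no other vertex. Old edges have width at most $n-1$, so it meets each of them at most once. Thus the drawing is simple.

If $a<b<c$ do not lie in one part, then $ac$ is new. Each of $ab$ and $bc$ is either old, or new and wider than $ac$. So $ac$ is the steepest of the three for large $M$, and it rises exactly if $a\to c$. This proves~($*$).

Now take $I=V$. Counterclockwise around $v$ we meet the edges to larger vertices by increasing slope, and then the edges to smaller vertices by increasing slope. By~($*$), we therefore meet the larger in-neighbors in decreasing order, the larger out-neighbors in increasing order, the smaller out-neighbors in increasing order, and the smaller in-neighbors in decreasing order. Cyclically, this is the rotation in Lemma~\ref{lem:arrows}(i).

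Finally, map $(s,h)$ to $e^{h+2\pi\mathrm{i}s/n}\in\mathbb C$, and reflect if necessary to match the orientation. Vertical lines become rays from the origin. Each edge meets each ray at most once, and all edges cross the ray $s=n-\frac12$. So the drawing is generalized twisted.
\end{proof}

\section{Conclusion and open problems}\label{sec:end}

We proved the five-vertex characterization of generalized twisted rotation systems without any enumeration beyond inspecting $T_5$. The proof also shows that every such system on at least seven vertices can be drawn with straight segments on a cylinder.

Our argument treats $n=7$ separately, using the identity $\binom74-\binom75=\binom62-1$. Is there a single argument that bounds the rank of the cycles $\gamma(Q)$ for all $n$? It is asked in~\cite{main} whether abstract rotation systems can be recognized as generalized twisted faster than in $O(n^5)$ time. Admissible orders and the splitting in Lemma~\ref{lem:split} may be useful for this question.

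\end{document}
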